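\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\ab[1]{\lvert#1\rvert}
\newcommand\ol[1]{\overline{#1}}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cl}{cl}

\title{A Characterization of Ramsey Goodness for Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected $n$-vertex graph $H$ is \emph{$p$-good} if its Ramsey number against $K_p$ takes the least possible value, $(p-1)(n-1)+1$. Burr and Erd\H os asked which families of graphs are eventually $p$-good for every $p$, and conjectured that bounded degeneracy suffices. Brandt showed that it does not. We give the complete answer for sparse graphs: a family of connected graphs of bounded degeneracy is eventually $p$-good for every $p$ if and only if its members have treewidth $o(n)$.

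The necessity holds with no sparsity assumption. We prove that treewidth $\eta n\geq 2$ forces $r(K_p,H)\geq c\eta p^{1+c\eta}n$, and that for large $n$ the maximum treewidth of a $p$-good graph is $\Theta(n\log\log p/\log p)$. For the sufficiency, we extend the general goodness theorem of Nikiforov and Rousseau from separators of size $n^{1-\gamma}$ to separators of linear size. Our proof makes no use of the regularity lemma, which answers a question of Fox, He, and Wigderson.
\end{abstract}

\section{Introduction}
Given graphs $G$ and $H$, the \emph{Ramsey number} $r(G,H)$ is the least $N$ for which every $G$-free graph $\Gamma$ on $N$ vertices has a copy of $H$ in its complement $\ol\Gamma$. If $H$ is connected and has $n$ vertices, then the complete $(p-1)$-partite graph with parts of size $n-1$ shows that
\begin{equation}\label{eq:good}
r(K_p,H)\geq (p-1)(n-1)+1.
\end{equation}
When equality holds, $H$ is called \emph{$p$-good}. We call an infinite family of connected graphs \emph{Ramsey good} if, for every $p\geq2$, all its sufficiently large members are $p$-good.

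Chv\'atal~\cite{Chvatal} proved that the family of trees is Ramsey good, and in 1983 Burr and Erd\H os~\cite{BuEr} set out to find which other families are. Recall that a graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. The main conjecture of Burr and Erd\H os was that, for every $d$, the connected $d$-degenerate graphs are Ramsey good. Brandt~\cite{Brandt} disproved this using $168$-regular graphs with strong expansion, and Nikiforov and Rousseau~\cite{NR09} showed that almost all $100$-regular graphs fail to be $3$-good.

Nevertheless, many sparse families are Ramsey good. Nikiforov and Rousseau~\cite{NR09} proved this for $d$-degenerate graphs that can be broken into components of order $o(n)$ by deleting $n^{1-\gamma}$ vertices, for fixed $\gamma>0$. These include the graphs excluding a fixed minor~\cite{CFLS}. Allen, Brightwell, and Skokan~\cite{ABS} proved it for graphs of bounded maximum degree and bandwidth $o(n)$. Many graphs lie between these theorems and the counterexamples, such as weak expanders, or graphs of unbounded degree whose separators are only slightly sublinear. Our main result decides every case. We write $\tw(H)$ for the treewidth of $H$.

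\begin{theorem}\label{thm:main}
An infinite family of connected graphs of bounded degeneracy is Ramsey good if and only if its members satisfy $\tw(H)=o(\ab{V(H)})$.
\end{theorem}

The ``only if'' direction follows from a lower bound that applies to every graph containing a cycle.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that for every $p\geq2$ and every $n$-vertex graph $H$ of treewidth $w\geq 2$,
\[
r(K_p,H)\geq c\,w\,p^{1+cw/n}.
\]
\end{theorem}

It was observed in~\cite{ABS} that Brandt's method rules out goodness when $H$ has a linear-sized subgraph with \emph{strong} expansion, such as a typical regular graph of large degree. Theorem~\ref{thm:lower} shows that any fixed amount of expansion, however small, has the same effect. In particular, the Burr--Erd\H os conjecture fails already for cubic graphs. It also gives a converse to the theorem of Allen, Brightwell, and Skokan, since for bounded-degree graphs sublinear treewidth and sublinear bandwidth are equivalent~\cite{BPTW}. Finally, it shows that goodness cannot fail narrowly. Along a family of bounded degeneracy, $\limsup r(K_p,H)/\ab{V(H)}$ either equals $p-1$ for all $p$, or grows at least as fast as $p^{1+\eps}$ for some $\eps>0$.

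The exponent in Theorem~\ref{thm:lower} is best possible up to the value of $c$ (see Lemma~\ref{lem:subdivision}). In fact, we can determine up to an absolute constant factor how large the treewidth of a $p$-good graph can be.

\begin{theorem}\label{thm:sharp}
If $p\geq4$ and $n$ is sufficiently large in terms of $p$, then the maximum treewidth of a $p$-good graph on $n$ vertices is
\[
\Theta\left(\frac{\log\log p}{\log p}\,n\right).
\]
This order of magnitude is attained by graphs of maximum degree three.
\end{theorem}

For the ``if'' direction of Theorem~\ref{thm:main}, the closest earlier result is the following theorem, in which $\Gamma$ is even allowed to contain some copies of $K_p$.

\begin{theorem}[{Nikiforov and Rousseau \cite[Theorem 2.1]{NR09}}]\label{thm:NR}
For all $p\geq4$, $d\geq1$, and $0<\gamma<1$, there is $\delta>0$ such that the following holds for large $n$. Let $\Gamma$ be a graph on $(p-1)(n-1)+1$ vertices in which every edge lies in at most $\delta n^{p-2}$ copies of $K_p$. Then $\ol\Gamma$ contains every $d$-degenerate $n$-vertex graph that can be broken into components of order at most $\delta n$ by deleting fewer than $n^{1-\gamma}$ vertices.
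\end{theorem}

The proof of Theorem~\ref{thm:NR} relies on Szemer\'edi's regularity lemma, and so its bounds are of tower type. Fox, He, and Wigderson~\cite{FHW} found regularity-free proofs of its consequences for book graphs, and asked whether the regularity lemma can be removed from the full theorem. We show that it can, and at the same time we allow the deleted set to have linear size. Call an $n$-vertex graph $H$ \emph{$\delta$-separable} if it has a set $S$ of at most $\delta n$ vertices such that every component of $H-S$ has at most $\delta n$ vertices.

\begin{theorem}\label{thm:upper}
Let $p\geq3$, $d\geq1$, and $\delta=2^{-(dp)^{500dp^2}}$. Let $\Gamma$ be a graph on $(p-1)(n-1)+1$ vertices in which every edge lies in at most $\delta n^{p-2}$ copies of $K_p$. Then $\ol\Gamma$ contains every $d$-degenerate $\delta$-separable graph on $n$ vertices.
\end{theorem}

\paragraph{Organization.} Section~\ref{sec:lower} contains the construction behind Theorem~\ref{thm:lower}. In Section~\ref{sec:sharp} we prove a matching upper bound for subdivided expanders and deduce Theorem~\ref{thm:sharp}. In Section~\ref{sec:upper} we prove Theorem~\ref{thm:upper}, independently of the earlier sections, and then deduce Theorem~\ref{thm:main}. Section~\ref{sec:concluding} lists some open problems.

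\paragraph{Notation and terminology.} We write $N(v)$ for the neighborhood of a vertex and $\alpha(F)$ for the independence number of a graph. An \emph{ordered $j$-clique} is a $j$-tuple of pairwise adjacent vertices. We use $\log$ for the base-$2$ logarithm and $\ln$ for the natural one. A \emph{bramble} in $H$ is a family of vertex sets, each inducing a connected subgraph, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a set meeting all its members. Seymour and Thomas~\cite{ST} proved that the maximum order of a bramble in $H$ is exactly $\tw(H)+1$.

\section{Ramsey numbers of graphs of large treewidth}\label{sec:lower}
We begin with an informal account of the proof of Theorem~\ref{thm:lower}. The graph $\ol\Gamma$ is obtained from a graph $F$ by replacing each vertex with a clique. We need $F$ to have far more than $\alpha(F)$ vertices. The usual source of such graphs is a sparse random graph, but that is an excellent expander, whereas we need every subgraph of the blowup to have small treewidth.

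We therefore label the vertices of $F$ by vectors in $\{-1,0,1\}^D$ with few zeros, and forbid edges between labels that have opposite signs in some coordinate. Each coordinate then gives a separator, namely the vertices at which it vanishes. These separators cut apart vertices with distant labels, and we sparsify at random so that vertices with nearby labels induce forests. The edge probabilities form a positive semidefinite matrix, and this is what keeps $\alpha(F)$ small.

The idea of combining coordinate cuts with local acyclicity comes from Moshkovitz and Shapira~\cite{MS}, who used high-girth subgraphs of hypercubes to obtain graphs with no expanding subgraphs. Munaro~\cite{Munaro} recently gave triangle-free graphs of large chromatic number all of whose subgraphs have small separators. Large degree or chromatic number is not enough here, as we must control the independence number.

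\begin{lemma}\label{lem:construction}
Let $0<\theta<1$ and let $D$ be an integer with $\theta D\geq30$. There is a graph $F$ with
\[
\ab{V(F)}\geq 2^De^{\theta D/6}/400\qquad\text{and}\qquad\alpha(F)<\theta D\,2^D,
\]
and a labeling of its vertices by vectors in $\{-1,0,1\}^D$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{p:zeros} Every label has at most $2\theta D$ zeros.
\item\label{p:signs} If $x,y$ are the labels of adjacent vertices, then $x_iy_i\neq-1$ for all $i$.
\item\label{p:forest} For every $z\in\{-1,1\}^D$, the vertices whose labels differ from $z$ in at most $D/16$ coordinates induce a forest.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=e^{-\theta D/6}$, $\Lambda=\lfloor1/(100\lambda)\rfloor\geq1/(200\lambda)$, and $M=\Lambda2^D$. Take $M$ vertices and give them independent random labels $x^v$. The coordinates of a label are independent, equal to $0$ with probability $\theta$, and otherwise uniform in $\{-1,1\}$. Given the labels, join each pair $u,v$ independently with probability $2^{-D}\kappa(x^u,x^v)$, where
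\[
\kappa(x,y)=\prod_{i=1}^D(1+x_iy_i)\in[0,2^D].
\]
Property~\ref{p:signs} holds by construction.

We first bound the independence number. Let $b=\lceil5+2\ln\Lambda\rceil\leq\theta D$ and $a=b2^D$. For any choice of labels and any set $I$ of $a$ vertices,
\[
\sum_{u,v\in I}\kappa(x^u,x^v)=\sum_{J\subseteq[D]}\Big(\sum_{u\in I}\prod_{i\in J}x^u_i\Big)^2\geq a^2,
\]
as is seen from the term $J=\emptyset$. The terms with $u=v$ contribute at most $a2^D$, so the edge probabilities inside $I$ sum to at least $a(b-1)/2$. Hence the probability that some $a$-set is independent is at most
\[
\binom Ma e^{-a(b-1)/2}\leq\big(e\Lambda e^{-(b-1)/2}\big)^a\leq e^{-a}<\frac12.
\]

Say that $y$ is \emph{close} to $x$ if $x_iy_i=1$ for at least $7D/8$ coordinates $i$. Call a cycle $v_0v_1\dots v_{\ell-1}$ \emph{local} if all its labels, including $x^{v_0}$, are close to $x^{v_0}$. Any cycle violating~\ref{p:forest} is local. To count local cycles, fix distinct vertices $v_0,\dots,v_{\ell-1}$ with $\ell\geq3$, condition on $x=x^{v_0}$, and set
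\[
g(y)=\prod_{i=1}^D\Big(1+\frac{x_iy_i}2\Big).
\]
If $y$ is close to $x$ and $y'$ is a random label, then
\begin{equation}\label{eq:drift}
\E[\kappa(y,y')g(y')]=\prod_{i=1}^D\Big(1+\frac{(1-\theta)x_iy_i}2\Big)\leq\Big(1-\frac\theta3\Big)^{7D/8}(1+\theta)^{D/8}g(y)\leq\lambda g(y).
\end{equation}
Indeed, the ratio of the $i$th factor to the $i$th factor of $g(y)$ is $1-\theta/3$, $1$, or $1+\theta$ according as $x_iy_i$ is $1$, $0$, or $-1$.

Write $y^j$ for the label of $v_j$. The probability that $v_0\dots v_{\ell-1}$ is a local cycle is at most
\[
2^{-D\ell}\,\E\Big[\kappa(y^{\ell-1},x)\prod_{j=0}^{\ell-2}\mathbf 1[y^j\text{ is close to }x]\,\kappa(y^j,y^{j+1})\Big].
\]
We bound $\kappa(y^{\ell-1},x)$ by $(4/3)^Dg(y^{\ell-1})$ and use~\eqref{eq:drift} to integrate out $y^{\ell-1},\dots,y^1$ in turn. As $g(x)\leq(3/2)^D$, the probability is at most $(2^{-D}\lambda)^{\ell-1}$. So the expected number of local cycles, of all lengths, is at most $\sum_{\ell\geq3}M(\Lambda\lambda)^{\ell-1}\leq M/1000$.

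By Chebyshev's inequality, a label violates~\ref{p:zeros} with probability at most $1/(\theta D)\leq1/30$. Delete all vertices with such labels, and one vertex from each local cycle. By Markov's inequality, with probability at least $9/10$ we delete at most $M/2$ vertices. So with positive probability the remaining graph has all the required properties.
\end{proof}

Let $F[s]$ be obtained from $F$ by replacing each vertex with a clique of order $s$ and each edge with a complete bipartite graph. Note that $\alpha(F[s])=\alpha(F)$.

\begin{lemma}\label{lem:treewidth}
Let $F$ be as in Lemma~\ref{lem:construction}, with $\theta\leq1/64$. Then every $n$-vertex subgraph $H$ of $F[s]$ satisfies $\tw(H)+1\leq256\theta n+2s$.
\end{lemma}
\begin{proof}
Each vertex $v$ of $H$ inherits a label $x^v$, and \ref{p:zeros} and~\ref{p:signs} still hold. Suppose that $H$ has a bramble $\mathcal B$ of order greater than $256\theta n+2s$.

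Call a coordinate $i$ \emph{oriented} if some $B_i\in\mathcal B$ avoids $Z_i=\{v:x^v_i=0\}$. Any other coordinate has $\ab{Z_i}>256\theta n$. Since $\sum_i\ab{Z_i}\leq2\theta Dn$, all but at most $D/64$ coordinates are oriented. If $i$ is oriented, then by~\ref{p:signs} and connectivity, $x^v_i$ takes a single value $z_i\in\{-1,1\}$ on $B_i$. Set $z_i=1$ for the other coordinates, and let $f(v)$ be the number of coordinates in which $x^v$ differs from $z$. Call $v$ \emph{near} if $f(v)\leq D/16$ and \emph{far} if $f(v)>D/32$; a vertex may be both.

By \ref{p:zeros} and~\ref{p:signs}, $f$ changes by at most $2\theta D$ along an edge. The interval $(D/32,D/16]$ contains at least $1/(128\theta)$ disjoint half-open intervals of length $2\theta D$, and the preimage $X_1$ of one of them has at most $128\theta n$ vertices. A member of $\mathcal B$ avoiding $X_1$ consists entirely of near vertices or entirely of far vertices.

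By~\ref{p:forest}, the near vertices induce a subgraph of $T[s]$ for some forest $T$, and $\tw(T[s])\leq2s-1$. So a set $X_2$ of at most $2s$ vertices meets every member of $\mathcal B$ consisting of near vertices.

Now order the oriented coordinates uniformly at random. Each far vertex $v$ disagrees with $z$ in at least $D/64$ of them. Put $v$ into $X_3$ if $x^v$ vanishes at the first such coordinate. This has probability at most $2\theta D/(D/64)=128\theta$, so we may fix an order with $\ab{X_3}\leq128\theta n$. Suppose that some $B\in\mathcal B$ consists of far vertices and avoids $X_3$. Let $i$ be the first oriented coordinate in which some vertex of $B$ disagrees with $z$. Any vertex of $B\cap Z_i$ would lie in $X_3$, so $B$ avoids $Z_i$. By connectivity, $x^v_i=-z_i$ for all $v\in B$. But then $B$ and $B_i$ are disjoint and have no edges between them, which is impossible.

Thus $X_1\cup X_2\cup X_3$ meets every member of $\mathcal B$, contradicting our assumption on its order.
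\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\theta=w/(1100n)$ and $y=\theta\log p$. It suffices to show that $r(K_p,H)=\Omega(wp2^{y/10})$, since $2^y=p^\theta$. Some component of $H$ has more than $w$ vertices, so $r(K_p,H)>(p-1)w$ by~\eqref{eq:good}. We may therefore assume that $y>200$.

Let $D=\lfloor\log(p/y)\rfloor$. As $\log p\geq y>200$, we have $\frac12\log p\leq D\leq\log p$, and so $y/2\leq\theta D\leq y$. The graph $F$ from Lemma~\ref{lem:construction} satisfies $\alpha(F)<y2^D\leq p$ and
\[
\ab{V(F)}\geq\frac{p\,e^{y/12}}{800y}=\Omega(p2^{y/10}).
\]
Let $s=\lceil w/4\rceil$. Since $w\geq2$, we have $256\theta n+2s<w/4+(w+3)/2\leq w+1$, so $F[s]$ is $H$-free by Lemma~\ref{lem:treewidth}. Its complement is $K_p$-free, and hence $r(K_p,H)>s\ab{V(F)}=\Omega(wp2^{y/10})$.
\end{proof}

\section{Good graphs of large treewidth}\label{sec:sharp}
The examples for Theorem~\ref{thm:sharp} are subdivided cubic expanders with a pendant path. To embed them, we show that a graph with small independence number has a large set of vertices that can be linked up by short paths. The first half of the proof applies the Moore bound to a random sample, an idea used by Bodwin and Patel~\cite{BP} for fault-tolerant spanners. The second half is a standard use of dependent random choice (see~\cite{FS}).

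\begin{lemma}\label{lem:linked}
There is an absolute constant $C_0$ such that the following holds for all integers $p,\ell\geq2$ and $h\geq1$. Every graph $G$ with $\alpha(G)<p$ and at least $C_0p^{1+18/\ell}h$ vertices has a set $Z$ of at least $4h$ vertices such that any $h$ disjoint pairs from $Z$ can be joined by vertex-disjoint paths of length at most $10\ell$.
\end{lemma}
\begin{proof}
Let
\[
t=\lceil800p^{2/\ell}\rceil,\qquad\gamma=\frac1{8t^4},\qquad q=\frac{32h}{\gamma^2},\qquad\Delta=2tq,\qquad M=2p\Delta=2^{13}t^9ph.
\]
We may assume that $G$ has exactly $M$ vertices. Let $G_0$ be a maximal spanning subgraph of maximum degree at most $\Delta$. The vertices of $G_0$-degree less than $\Delta$ induce the same $\Delta$-colorable graph in $G$ and in $G_0$, so there are at most $p\Delta=M/2$ of them. Thus $G_0$ has at least $\Delta M/4$ edges. From now on we work in $G_0$.

Color the vertices independently, using color $0$ with probability $1/2$ and each of the colors $1,\dots,q$ with probability $\rho=1/(2q)$. Let $Q$ be the class of color $1$. Its expected size is $\mu=\rho M=2pt$, and the expected number of edges it spans is at least $t\mu/4$. Since $\E\ab Q^2\leq2\mu^2$ and $\mu^{1/\ell}\leq\sqrt{2t}\,p^{1/\ell}\leq t/20$, we also have $\E\ab Q^{1+1/\ell}\leq2\mu^{1+1/\ell}\leq t\mu/10$.

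For a vertex $v$ and distinct $a,b\in N(v)$, let $\mathcal E(a,v,b)$ be the event that $G_0-v$ has an $a$--$b$ path of length at most $2\ell$ whose vertices other than $a$ all lie in $Q$. This event is independent of the colors of $a$ and $v$. Call $(a,v,b)$ \emph{closed} if the event holds and $a,v\in Q$. Deleting the edge $av$ for every closed triple destroys all cycles of length at most $2\ell$ in $G_0[Q]$. By the Moore bound, at most $2\ab Q^{1+1/\ell}$ edges of $G_0[Q]$ remain. So the expected number of closed triples is at least $t\mu/4-t\mu/5\geq\rho M$, and we may fix a vertex $v$ with
\[
\sum_{a,b}\Pr(\mathcal E(a,v,b))\geq1/\rho=2q.
\]

Let $A$ be the set of neighbors of $v$ of color $0$. For $j\in[q]$, choose a ball $R_j$ of radius $2\ell$ in the subgraph induced by color $j$, so that the set $A_j$ of vertices of $A$ with a neighbor in $R_j$ is as large as possible. (If color $j$ is unused, both sets are empty.) The number of pairs $(a,b)$ for which $a\in A$ and $\mathcal E(a,v,b)$ holds has expectation at least $q$, and it is at most $\ab{A_1}\ab{Q\cap N(v)}$. By the Cauchy--Schwarz inequality,
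\[
q^2\leq\E\ab{Q\cap N(v)}^2\cdot\E\ab{A_1}^2\leq2t^2\Delta\,\E\ab{A_1},
\]
so $\E\ab{A_1}\geq\gamma\Delta$. By symmetry, we may fix a coloring in which the sets $A_1,\dots,A_q$ have average size at least $\gamma\Delta$.

Call a pair in $A^2$ \emph{bad} if it is contained in fewer than $2h=\gamma^2q/16$ of the sets $A_j$. On average over $j$, the set $A_j$ contains at most $\gamma^2\Delta^2/16$ bad pairs. So for one of these sets, say $A^*$, the quantity $\ab{A^*}^2$ exceeds eight times the number of bad pairs in $A^*$ by at least $\gamma^2\Delta^2/2$. In particular, $\ab{A^*}\geq\gamma\Delta/2\geq32h$. Let $Z$ be the set of vertices of $A^*$ that form a bad pair with at most a quarter of $A^*$. Then $\ab Z\geq\ab{A^*}/2$.

Given $h$ disjoint pairs $a_i,a_i'$ from $Z$, each pair has at least $\ab{A^*}/2\geq3h$ vertices $c_i\in A^*$ for which neither $(a_i,c_i)$ nor $(a_i',c_i)$ is bad. Choose the $c_i$ so that all $3h$ vertices are distinct. For each of the resulting $2h$ pairs, greedily choose a different index $j$ such that $A_j$ contains the pair, and connect the pair through $R_j$. This gives disjoint paths of length at most $2(4\ell+2)\leq10\ell$.
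\end{proof}

For a cubic graph $X$, let $X_\ell$ be obtained by replacing every edge with a path of length $12\ell$.

\begin{lemma}\label{lem:subdivision}
There is an absolute constant $C$ such that if $p,\ell\geq2$, $m$ is sufficiently large in terms of $p$ and $\ell$, and $X$ is a cubic graph on $m$ vertices, then $r(K_p,X_\ell)\leq C(\ell+p^{18/\ell})pm$.
\end{lemma}
\begin{proof}
Let $L=12\ell$, and let $G$ be a graph on $\lfloor C(\ell+p^{18/\ell})pm\rfloor$ vertices with $\alpha(G)<p$. We must find $X_\ell$ in $G$. Repeatedly delete vertices of degree less than $8Lm$. The deleted vertices induce an $8Lm$-colorable graph, so there are at most $8Lmp$ of them. Take a maximum cut of what remains, with parts $V$ and $Y$ where $\ab V\geq\ab Y$. Every vertex of $V$ has at least $4Lm$ neighbors in $Y$. If $C$ is large enough, then Lemma~\ref{lem:linked} applies to $G[V]$ with $h=3m/2$, and gives a set $Z\subseteq V$ with $\ab Z\geq6m$.

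For each vertex $x$ of $X$ in turn, we choose three unused \emph{terminals} in $Z$, and a clique $Q_x$ of $3L$ unused vertices of $Y$ adjacent to all three. To see that this is possible, note that at least $3m$ vertices of $Z$ are unused, each has at least $m$ unused neighbors in $Y$, and $\ab Y=O_{p,\ell}(m)$. By convexity, some three of them have $\Omega_{p,\ell}(m)$ unused common neighbors in $Y$. Since $\alpha(G)<p$ and $m$ is large, Ramsey's theorem gives the clique.

Assign the terminals of $x$ to the three edges at $x$, and pick a branch vertex in $Q_x$. For every edge $xy$ of $X$, join its two terminals by a path of length at most $10\ell\leq L-2$ in $G[V]$, with all these paths disjoint. Extend each path to the two branch vertices, inserting fewer than $L$ new vertices of $Q_x$ to make its length exactly $L$. This is a copy of $X_\ell$.
\end{proof}

For every large even $m$ there is a connected cubic expander $X$ on $m$ vertices~\cite{Bollobas}, and then $\tw(X_\ell)=\tw(X)=\Theta(m)$. As $X_\ell$ has $\Theta(\ell m)$ vertices, Lemma~\ref{lem:subdivision} shows that the exponent in Theorem~\ref{thm:lower} has the correct form.

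\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $H$ is $p$-good and has treewidth $w\geq2$, and let $u=(cw/n)\log p$. Since $r(K_p,H)\leq pn$, Theorem~\ref{thm:lower} gives $u2^u\leq\log p$. As $p\geq4$, this implies $u\leq\log\log p$, which is the upper bound.

For the lower bound, let $\ell=\lceil36\log p/\log\log p\rceil$, so that $p^{18/\ell}\leq\sqrt{\log p}\leq\ell$. Let $m$ be the largest even integer with $4C\ell m\leq n-1$, and let $X$ be a connected cubic expander on $m$ vertices. By Lemma~\ref{lem:subdivision},
\begin{equation}\label{eq:core}
r(K_j,X_\ell)\leq2C\ell jm\leq(j-1)(n-1)\qquad\text{for }2\leq j\leq p.
\end{equation}
The case $j=2$ shows that $X_\ell$ has fewer than $n$ vertices. Form an $n$-vertex graph $H$ by attaching a pendant path at a vertex of degree two. Then $H$ has maximum degree three and treewidth $\Omega(n/\ell)$.

We show by induction that $H$ is $j$-good for $2\leq j\leq p$, the case $j=2$ being trivial. Let $\Gamma$ be a $K_j$-free graph on $(j-1)(n-1)+1$ vertices. If some vertex has more than $(j-2)(n-1)$ neighbors, we apply the inductive hypothesis to its neighborhood. Otherwise $\ol\Gamma$ has minimum degree at least $n-1$. It contains $X_\ell$ by~\eqref{eq:core}, and the pendant path can be added greedily.
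\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
The proof has three steps, and this division follows Nikiforov and Rousseau~\cite{NR09}. We first show that $H$ embeds in $\ol\Gamma$ if noticeably more than $n$ vertices have low density to a single set of linear size. We then show that if there is no such set, then $\Gamma$ is nearly $(p-1)$-partite. A direct argument does this in place of the regularity lemma. Finally, we use the low-degree vertices of $H$ to handle the nearly $(p-1)$-partite case.

Throughout the proof, $\Gamma$ is as in Theorem~\ref{thm:upper}, $k=p-1$, and $N=k(n-1)+1$. Adjacency between vertices of $\Gamma$ always refers to $\Gamma$ and not to $\ol\Gamma$. We fix a $d$-degenerate $\delta$-separable graph $H$ on $n$ vertices, and assume for a contradiction that $\ol\Gamma$ is $H$-free. Separability forces $n\geq1/\delta$. Let
\[
\beta=(dp)^{-6},\qquad\eps=\beta^{10d},\qquad\xi=\eps^4,\qquad\sigma=2^{-\xi^{-2p^2}},
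\]
and note that $\sigma\leq\xi^{2p^2}$ and $\delta\leq\sigma^{4p}$. Since $(p-2)!\,n^{p-2}\leq N^{p-2}$, the hypothesis on $\Gamma$ implies that
\begin{equation}\label{eq:joint}
\text{the common neighborhood of any edge contains at most $\delta N^{p-2}$ ordered $(p-2)$-cliques.}
\end{equation}
Hence every neighborhood contains at most $\delta N^{p-1}$ ordered $(p-1)$-cliques, and $\Gamma$ contains at most $\delta N^p$ ordered $p$-cliques.

\subsection{Embedding with room to spare}
We need two standard facts. Call a set $X\subseteq V(\Gamma)$ \emph{sparse} if $\Gamma[X]$ has maximum degree at most $\xi\ab X$.

\begin{lemma}\label{lem:order}
Any vertex set $S$ in a $d$-degenerate graph is contained in a set $S'$ with $\ab{S'}\leq2\ab S$ that is an initial segment of a vertex ordering in which every vertex has at most $3d$ earlier neighbors.
\end{lemma}
\begin{proof}
Starting from $S$, keep adding vertices that have at least $2d$ neighbors in the current set. After $t$ additions, counting edges gives $2dt\leq d(\ab S+t)$, so $t\leq\ab S$. Let $S'$ be the final set. List $S'$ and then its complement, each in a degeneracy ordering.
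\end{proof}

\begin{lemma}\label{lem:sparse}
Every $X\subseteq V(\Gamma)$ with $\ab X\geq\sigma^2N$ has a sparse subset of size at least $\xi^{2p}\ab X$.
\end{lemma}
\begin{proof}
Let $\zeta=\xi/2$. Suppose there is $Y\subseteq X$ with $\ab Y\geq\zeta^{p-1}\ab X$ in which at least half the vertices have at most $\zeta\ab Y$ neighbors in $Y$. Then these vertices form the desired set. Otherwise we can build an ordered $p$-clique in $X$ by repeatedly choosing, from the current common neighborhood, a vertex adjacent to more than a $\zeta$-fraction of it. There are at least $\zeta^p\ab X$ choices at each step. This gives at least $\xi^{2p^2}\sigma^{2p}N^p>\delta N^p$ ordered $p$-cliques, a contradiction.
\end{proof}

For $W\subseteq V(\Gamma)$ and $\rho>0$, let $U_\rho(W)$ be the set of vertices with at most $\rho\ab W$ neighbors in $W$.

\begin{lemma}\label{lem:hub}
If $\ab W\geq\sigma N$, then $\ab{U_\xi(W)}<(1+\eps)n$.
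\end{lemma}
\begin{proof}
If not, choose $U\subseteq U_\xi(W)$ with $(1+\eps)n\leq\ab U\leq2n$. By Lemma~\ref{lem:sparse}, all but at most $\xi n$ vertices of $U$ can be covered by disjoint sparse subsets $V_1,\dots,V_m$, each of size at least $\xi^{2p+1}n$. Thus $m\leq2\xi^{-2p-1}$.

At least half the vertices $w\in W$ have at most $4\xi n$ neighbors in $U$. For each of them, let $J(w)$ be the set of indices $i$ such that $w$ has at most $\sqrt\xi\ab{V_i}$ neighbors in $V_i$. The sets $V_i$ with $i\notin J(w)$ have total size at most $4\sqrt\xi n$. At least $2^{-m-1}\ab W\geq\sigma^2N$ of these vertices $w$ have the same set $J(w)=J$, and Lemma~\ref{lem:sparse} gives a sparse set $V_0$ of at least $\sigma^3N$ of them. We have
\[
\sum_{i\in J}\ab{V_i}\geq(1+\eps-5\sqrt\xi)n\geq(1+2\eps/3)n.
\]

Apply Lemma~\ref{lem:order} to a set $S$ witnessing that $H$ is $\delta$-separable. Then $\ab{S'}\leq2\delta n$, and the components of $H-S'$ have order at most $\delta n$. Assign these components one at a time to indices $i\in J$, so that index $i$ receives at most $(1-\eps/4)\ab{V_i}$ vertices. If this got stuck, then every $i\in J$ would already have received at least $(1-\eps/3)\ab{V_i}$ vertices, which is more than $n$ in total.

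Now embed $H$ in $\ol\Gamma$ greedily, in the order from Lemma~\ref{lem:order}, placing $S'$ in $V_0$ and each component in its assigned set. For a vertex of $S'$, at most $2\delta n+3d\xi\ab{V_0}<\ab{V_0}$ positions are forbidden. For a vertex assigned to $V_i$, the earlier neighbors have been placed in $V_0\cup V_i$. So at most $(1-\eps/4+3d\sqrt\xi)\ab{V_i}+2\delta n<\ab{V_i}$ positions are forbidden, where the last term allows for $V_0$ meeting $V_i$. The embedding therefore succeeds, a contradiction.
\end{proof}

\subsection{Stability without regularity}
A \emph{box} is a product $B=W_1\times\dots\times W_j$ of vertex sets, which need not be disjoint. Let $\cl(B)$ be the number of ordered $j$-cliques in $B$. The next lemma is a routine density increment argument.

\begin{lemma}\label{lem:box}
Let $0<\rho,\tau\leq1/2$, and suppose $\Gamma$ has at least $\tau N^j$ ordered $j$-cliques. Then there are sets $W_1,\dots,W_j$ such that $\cl(W_1'\times\dots\times W_j')\geq\tau^{8j\rho^{-j}}N^j$ whenever $W_i'\subseteq W_i$ and $\ab{W_i'}\geq\rho\ab{W_i}$ for all $i$.
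\end{lemma}
\begin{proof}
Let $\theta=\rho^j/(4j)$, and choose a non-empty box $B=W_1\times\dots\times W_j$ maximizing $\cl(B)/\ab B^{1-\theta}$. Comparing with $V(\Gamma)^j$ and using $\cl(B)\leq\ab B$, we get $\cl(B)\geq\tau^{1/\theta}N^j$. Let $B'=W_1'\times\dots\times W_j'$. The set $B\setminus B'$ is a disjoint union of $j$ boxes, of sizes $x_1\ab B,\dots,x_j\ab B$ with $\sum x_i\leq1-\rho^j$. By maximality and concavity,
\[
1-\frac{\cl(B')}{\cl(B)}\leq\sum_{i=1}^jx_i^{1-\theta}\leq j^\theta(1-\rho^j)^{1-\theta}\leq e^{j\theta-\rho^j/2}\leq e^{-\theta}.
\]
Hence $\cl(B')\geq(\theta/2)\cl(B)\geq2^{-1/\theta}\cl(B)\geq\tau^{2/\theta}N^j$.
\end{proof}

\begin{lemma}\label{lem:stability}
There are disjoint sets $T_1,\dots,T_k$ such that, for each $i$, we have $(1-k\eps)n\leq\ab{T_i}\leq(1+\eps)n$ and $\Gamma[T_i]$ has maximum degree at most $p^2\eps n$.
\end{lemma}
\begin{proof}
Let $\tau_1=1/2$ and $\tau_{j+1}=\tau_j^{\xi^{-2p}}$, so that $\tau_p\geq\sigma$. We show by induction that $\Gamma$ has at least $\tau_jN^j$ ordered $j$-cliques for $1\leq j\leq k$. This is clear for $j=1$. If it holds for $j$, then Lemma~\ref{lem:box} with $\rho=\xi^2$ gives sets $W_1,\dots,W_j$ such that
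\begin{equation}\label{eq:rich}
\cl(W_1'\times\dots\times W_j')\geq\sqrt{\tau_{j+1}}\,N^j\quad\text{whenever $W_i'\subseteq W_i$ and $\ab{W_i'}\geq\xi^2\ab{W_i}$ for all $i$.}
\end{equation}
In particular $\ab{W_i}\geq\sqrt\sigma N$, so $\ab{U_\xi(W_i)}<(1+\eps)n$ by Lemma~\ref{lem:hub}. If $j<k$, then at least
\begin{equation}\label{eq:left}
N-(k-1)(1+\eps)n\geq(1-k\eps)n\geq N/(2p)
\end{equation}
vertices lie in none of the sets $U_\xi(W_i)$. By~\eqref{eq:rich}, each of them has at least $\sqrt{\tau_{j+1}}N^j$ ordered $j$-cliques in its neighborhood. As $1/(2p)\geq\sqrt{\tau_{j+1}}$, this completes the induction.

Now fix $W_1,\dots,W_k$ satisfying~\eqref{eq:rich} with $j=k$. Every vertex lies in some $U_{\xi^2}(W_i)$, as otherwise its neighborhood would contain more than $\delta N^k$ ordered $k$-cliques. Define
\[
T_i=V(\Gamma)\setminus\bigcup_{j\neq i}U_\xi(W_j).
\]
Then $T_i\subseteq U_{\xi^2}(W_i)\subseteq U_\xi(W_i)$. So the sets $T_i$ are disjoint, and their sizes are as claimed by~\eqref{eq:left} and Lemma~\ref{lem:hub}.

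Fix $u\in T_i$. For $j\neq i$ let $W_j^u=N(u)\cap W_j$, so that $\ab{W_j^u}\geq\xi\ab{W_j}\geq\sigma N$. Every vertex of $T_j$ has at most $\xi^2\ab{W_j}\leq\xi\ab{W_j^u}$ neighbors in $W_j$, and so $T_j\subseteq U_\xi(W_j^u)$. By Lemma~\ref{lem:hub}, the set $U_\xi(W_j^u)$ therefore contains at most $(1+\eps)n-\ab{T_j}\leq p\eps n$ vertices of $T_i$.

It remains to show that every neighbor $v$ of $u$ lies in $U_\xi(W_j^u)$ for some $j\neq i$. If not, then $u$ and $v$ have at least $\xi^2\ab{W_j}$ common neighbors in $W_j$ for each $j\neq i$. Apply~\eqref{eq:rich} to these sets and to $W_i'=W_i$, and drop the $i$th coordinate. This gives at least $\sqrt\sigma N^{p-2}$ ordered $(p-2)$-cliques in the common neighborhood of $uv$, contradicting~\eqref{eq:joint}.
\end{proof}

\subsection{The nearly $(p-1)$-partite case}
At least half the vertices of $H$ have degree at most $4d$, and $H$ is $(d+1)$-colorable. So we may fix an independent set $I$ in $H$ of at least $n/(4d)$ vertices, each of degree at most $4d$. We first use $I$ to show that $\Gamma$ is almost complete between the sets $T_i$.

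\begin{lemma}\label{lem:cross}
For each $i$, fewer than $\beta n$ vertices outside $T_i$ have at least $\beta n$ non-neighbors in $T_i$.
\end{lemma}
\begin{proof}
Let $t=\lceil\beta n/(100d)\rceil$. Our choice of $\eps$ ensures that
\begin{equation}\label{eq:gain}
(\beta/2)^{4d}\,t>5dp^2\eps n.
\end{equation}
Suppose that $z_1,\dots,z_t\notin T_i$ each have at least $\beta n$ non-neighbors in $T_i$, and choose distinct $h_1,\dots,h_t\in I$. Order $H'=H-\{h_1,\dots,h_t\}$ using Lemma~\ref{lem:order}, so that all neighbors of $h_1,\dots,h_t$ are among the first $8dt\leq\beta n/10$ vertices.

Embed $H'$ in $\ol\Gamma[T_i]$ in this order, placing each vertex uniformly at random among the unused vertices that are non-adjacent to the images of its earlier neighbors. The adjacency conditions exclude at most $3dp^2\eps n$ vertices, and $n-t+3dp^2\eps n<\ab{T_i}$ by~\eqref{eq:gain}, so there is always a choice. Whatever the earlier choices, a neighbor of $h_j$ is placed on a non-neighbor of $z_j$ with probability at least
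\[
\frac{\beta n-8dt-3dp^2\eps n}{\ab{T_i}}\geq\frac\beta2.
\]
So with probability at least $(\beta/2)^{4d}$, this happens for all neighbors of $h_j$. By~\eqref{eq:gain}, there is an outcome in which it happens for more than $5dp^2\eps n$ indices $j$. Map $h_j$ to $z_j$ for these indices. The other vertices $h_j$ can then be placed greedily in $T_i$, as each has at most $(n-5dp^2\eps n)+4dp^2\eps n<\ab{T_i}$ forbidden positions. This embeds $H$ in $\ol\Gamma$, a contradiction.
\end{proof}

We finish by adapting the averaging argument used for books in~\cite{FHW}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A_i$ be the set of vertices of $T_i$ that have fewer than $\beta n$ non-neighbors in $T_j$ for every $j\neq i$. By Lemma~\ref{lem:cross}, $\ab{A_i}\geq(1-p\beta)n$. So the set $Z$ of vertices lying in no $A_i$ has size at most $p^2\beta n\leq\ab I$.

No edge of $\Gamma$ has at least $2p\beta n$ common neighbors in each of $k-1$ of the sets $A_i$. Otherwise we could build a clique by picking one such neighbor from each of these sets in turn, with at least $p\beta n\geq\beta N$ choices at each step, contradicting~\eqref{eq:joint}. It follows that each $A_i$ is an independent set. It also follows that every $z\in Z$ satisfies one of the following.
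\begin{enumerate}[label=(\roman*)]
\item\label{c:one} There is an $i$ such that $z$ has no neighbor in $A_i$.
\item\label{c:two} There are two indices $i$ such that $z$ has at most $3p\beta n$ neighbors in $A_i$.
\end{enumerate}
Indeed, if both fail, then for some $i$ the vertex $z$ has a neighbor $v\in A_i$ and more than $3p\beta n$ neighbors in every other $A_j$. Then $zv$ is an edge of the kind just excluded.

Fix distinct vertices $h_z\in I$ for $z\in Z$. For each $i$, let $\phi_i$ be a uniformly random injection from $V(H)\setminus I$ to $A_i$; such injections exist because $p\beta\leq1/(4d)$. Let $Z_i$ be the set of $z\in Z$ with no neighbor in $\phi_i(N_H(h_z))$. In case~\ref{c:one}, $z$ lies in $Z_i$ with probability $1$. In case~\ref{c:two}, the union bound gives $\Pr(z\in Z_i)\geq1-12dp\beta n/\ab{A_i}\geq1/2$ for both indices. Thus $\sum_i\Pr(z\in Z_i)\geq1$ for all $z\in Z$, and
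\[
\sum_{i=1}^k\E\big[\ab{A_i}+\ab{Z_i}\big]\geq N>k(n-1).
\]
So there are $i$ and $\phi_i$ with $\ab{A_i}+\ab{Z_i}\geq n$. Extend $\phi_i$ by mapping $h_z$ to $z$ for $z\in Z_i$, and the rest of $I$ to unused vertices of $A_i$. Since $A_i$ is a clique in $\ol\Gamma$ and $I$ is independent in $H$, this is an embedding of $H$ in $\ol\Gamma$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that infinitely many members of the family have $\tw(H)\geq\eta\ab{V(H)}$, for some $\eta>0$. Choose $p$ with $c\eta p^{c\eta}>1$. By Theorem~\ref{thm:lower}, all but finitely many of these members satisfy $r(K_p,H)>p\ab{V(H)}$, so the family is not Ramsey good.

Conversely, suppose that the members are $d$-degenerate and have sublinear treewidth. They are all $2$-good, so fix $p\geq3$ and let $\delta$ be as in Theorem~\ref{thm:upper}. If $n$ is large, then an $n$-vertex member $H$ has a tree decomposition with bags of size at most $\delta^2n$. Root the tree, and repeatedly take a lowest node whose subtree has more than $\delta n$ remaining vertices in its bags. Add the bag of this node to a set $S$, and discard all vertices appearing in its subtree. There are at most $1/\delta$ steps, so $\ab S\leq\delta n$, and every component of $H-S$ has at most $\delta n$ vertices. Thus $H$ is $\delta$-separable, and it is $p$-good by Theorem~\ref{thm:upper} and~\eqref{eq:good}.\qed

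\section{Concluding remarks}\label{sec:concluding}

\paragraph{A single clique.} Theorem~\ref{thm:main} concerns all $p$ at once, and for a single large $p$ treewidth does not decide goodness. Indeed, for a small absolute constant $\eps>0$, take a cubic expander on about $p^{-\eps}n$ vertices and add a pendant path. By Theorem~\ref{thm:lower}, applied to the expander, the resulting $n$-vertex graph is not $p$-good, although its treewidth is far below that of the good graphs in Theorem~\ref{thm:sharp}. It would be interesting to find the least $p$ for which infinitely many connected cubic graphs are not $p$-good.

\paragraph{Better bounds.} For fixed $p$, our bound on $1/\delta$ in Theorem~\ref{thm:upper} is $2^{2^{O(d\log d)}}$. The second exponential comes from the factor $(\beta/2)^{4d}$ in Lemma~\ref{lem:cross}. Can one take $1/\delta$ to be exponential in a polynomial of $d$, as in the goodness theorem for books~\cite[Theorem 1.1]{FHW}?

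\paragraph{Unbounded degeneracy.} Some sparsity assumption is needed in Theorem~\ref{thm:main}. A clique of order $\lfloor\sqrt n\rfloor$ with a pendant path has treewidth $o(n)$ and $O(n)$ edges, but it is not $4$-good, because $r(K_4,K_t)=\Omega((t/\log t)^{5/2})$~\cite{Spencer}. On the other hand, hypercubes are Ramsey good~\cite{FGMSS} and have unbounded degeneracy. Suppose that a class of graphs is closed under taking subgraphs and has sublinear treewidth. We do not know whether its connected members must be Ramsey good.

\end{document}
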